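# Tight bounds for online matching with edge arrivals in terms of batches, degree and size

Claude

*Autonomous unpublished manuscript*

## Abstract

When the edges of a graph arrive online, greedy matching is 1/2-competitive. We determine, up to a constant factor, how much better one can do on graphs with $n$ vertices and maximum degree $d$ whose edges arrive in $s$ batches. The optimal competitive ratio is

$$\frac12+\Theta\Big(\frac1s+\frac1{d^2}+\frac1n\Big).$$

The algorithm is randomized, integral, and works in general graphs. The hardness bound holds even for fractional algorithms in bipartite graphs. For each of the three parameters, the advantage over 1/2 previously known for integral algorithms was at best exponentially small.

## 1. Introduction

**Model.** An oblivious adversary fixes a simple graph $(V,E)$ and partitions $E$ into batches $E_1,\dots,E_s$, some possibly empty. On seeing $E_t$, the algorithm may irrevocably add edges of $E_t$ to its matching. It is $c$-competitive if its expected matching size is at least $c\cdot\mathrm{OPT}$, where OPT is the size of a maximum matching. Singleton batches give the usual edge-arrival model.

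A fractional algorithm instead gives the edges irrevocable nonnegative weights, summing to at most 1 at each vertex. Every randomized algorithm induces a fractional one with the same ratio.

**Previous work.** To my knowledge, the best bounds on the advantage $c-1/2$ were as follows.

| Parameter | Previous algorithms | Previous hardness | This paper |
|---|---|---|---|
| $s$ batches | $1/(2^{s+2}-2)$ in bipartite graphs, $2^{-O(s)}$ in general graphs [LS] | $O(1/s)$ [GKMSW] | $\Theta(1/s)$ |
| degree $d$ | $1/(2^{d+1}-2)$, fractional [BST] | $O(1/d)$ [GKMSW] | $\Theta(1/d^2)$ |
| $n$ vertices | $1/(2n)$, fractional [W]; exponentially small for integral algorithms (see [W]) | $O(1/n)$ [GKMSW] | $\Theta(1/n)$ |

Exact ratios are known in special cases, including two batches in bipartite graphs [LS], fractional matching with $d=3$ [PS], and forests [BGPZ]. Fractional guarantees do not automatically transfer to integral algorithms: the two optimal ratios already differ for $d=3$ [PS].

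**Results.**

**Theorem 1.** There is an absolute constant $c>0$ such that, for every $L\ge1$, some randomized online algorithm finds a matching of expected size at least $(1/2+c/L)\,\mathrm{OPT}$ on every instance with $\min\{s,d^2,\mathrm{OPT}\}\le L$. The graph need not be bipartite.

**Theorem 2.** For every integer $T\ge1$, no fractional algorithm is better than $(1/2+3/T)$-competitive on bipartite instances with $T$ batches, $4T$ vertices and maximum degree at most $12\sqrt T$.

Given bounds $n\ge2$ and $s,d\ge1$, take $L=\min\{s,d^2,n\}$ and $T=\lfloor L/144\rfloor$. The theorems give the formula in the abstract; for $L<144$ its upper bound is trivial.

The results for $s$ and $d$ are new even for fractional algorithms on bipartite graphs, and for $d$ both the algorithm and the hardness bound improve. The result for $n$ extends the order of Wajc's fractional bound [W] to integral algorithms.

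The algorithm is given $L$, and we do not optimize $c$. It maintains a distribution on subsets of $V$, so we make no polynomial-time claim for it. Section 8 gives an efficient fractional version.

**Approach.** Our potential, the *reserve*, is loosely inspired by the per-vertex reserve of Lindermayr, Megow and Paul [LMP], who study vertex arrivals with predictions, building on the stage-wise convex programs of Feng and Niazadeh [FN]. Their algorithm accumulates a reserve through cautious decisions. It spends that reserve on aggressive decisions, at vertex-dependent rates, while keeping it above a safety curve.

An integral algorithm under edge arrivals faces an additional obstacle. Two vertices may each be free with probability 1/2 and yet never be free together. We therefore use a global potential that measures correlation: a multiple of the total variance of the matched-vertex indicators, minus their total correlation.

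In each stage, a concave program secures the ratio 1/2 and feeds the reserve. A second phase spends reserve at a rate of order $\delta\approx L^{-1/2}$ to match slightly more. Roughly, the total income is at least of order $\mathrm{OPT}/\sqrt L$, and each unspent unit certifies a gain of order $\delta$.

**Notation.** Logarithms are natural. We write $X\lesssim Y$ for $X\le CY$, where $C$ is an absolute constant, independent of $\delta$, $L$ and the instance. Let $h$ be the binary entropy function, $\sigma(x)=x(1-x)$, and $\Lambda=2\ln2$.

Put $b_j=1/(2j(2j-1))$, so that $b_1=1/2$ and $\sum_{j\ge1}b_j=\ln2$. For $z\in[0,1]$ we use the standard expansions

$$h\Big(\frac{1+z}2\Big)=\sum_{j\ge1}b_j(1-z^{2j}),\qquad \int_0^z\ln\frac{1+r}{1-r}\,dr=2\sum_{j\ge1}b_jz^{2j}\le\Lambda z^2.\tag{1}$$

## 2. States, pushes and the reserve

A *state* $\mu$ is the distribution of the set of matched vertices. It will be a deterministic function of the input seen so far, so the algorithm can maintain it.

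Let $\eta_v$ indicate that $v$ is matched, and call $x_v=\mathbb E\eta_v$ the *load* of $v$. For a pair $e=uv$, let $I_e$ be the mutual information of $\eta_u$ and $\eta_v$, and put

$$p_e=\Pr[\eta_u=\eta_v=1],\qquad q_e=\Pr[\eta_u=\eta_v=0],\qquad g_e=p_e-q_e=x_u+x_v-1.$$

With $H$ denoting Shannon entropy, the *total correlation* and the *reserve* are

$$\mathrm{TC}(\mu)=\sum_vh(x_v)-H(\mu),\qquad R(\mu)=\Lambda\sum_v\sigma(x_v)-\mathrm{TC}(\mu).$$

Initially $R=0$.

A *push* on an edge $e=uv$ of the current batch moves some probability mass from $Z$ to $Z\cup e$, for each $Z\subseteq V\setminus e$. To implement it when the matched set is $Z$, add $e$ with probability equal to the fraction of $\mu(Z)$ being moved.

The *size* of a push is the total mass moved. A push of size $\varepsilon$ raises $x_u$, $x_v$, $p_e$ and the expected matching size by $\varepsilon$, and lowers $q_e$ by $\varepsilon$. Other loads do not change. For every pair of vertices, $p$ and $g$ never decrease and $q$ never increases.

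We use only *balanced* pushes. Let $m_Z=\mu(Z)+\mu(Z\cup e)$. For a threshold $\theta\in[0,1]$, the balanced push raises the mass of each $Z\cup e$ to

$$\max\{\mu(Z\cup e),\ \theta m_Z\}.$$

As $\theta$ grows, the size moves continuously and monotonically from 0 to $q_e$. The size $y$ determines the resulting state, which we call $\mu^y$.

**Lemma 3.** Let

$$\Gamma_e=\ln\frac{(1-x_u)(1-x_v)}{x_ux_v}+\ln\frac{p_e}{q_e}.$$

For $0<\varepsilon<q_e$,

$$\mathrm{TC}(\mu^\varepsilon)-\mathrm{TC}(\mu)\le\int_0^\varepsilon\Gamma_e(\mu^y)\,dy.$$

*Proof.* Let $p,q$ be the initial values of $p_e,q_e$. During the push, the entropy is a constant plus $\sum_Zm_Z\,h(\mu^y(Z\cup e)/m_Z)$, summed over $m_Z>0$.

Take $0\le y<y'\le\varepsilon$, and let $\theta\in(0,1)$ be a threshold giving size $y'$. Every fraction $\mu^y(Z\cup e)/m_Z$ that changes between sizes $y$ and $y'$ ends at $\theta$. By concavity of $h$,

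$$H(\mu^{y'})-H(\mu^y)\ge(y'-y)h'(\theta).$$

At size $y'$ all the fractions are at least $\theta$, so $\theta(p+q)\le p+y'$. Hence $h'(\theta)\ge\ln\frac{q-y'}{p+y'}$. This last function of $y'$ is monotone and integrable on $(0,\varepsilon]$, so summing over finer and finer partitions gives

$$H(\mu^\varepsilon)-H(\mu)\ge\int_0^\varepsilon\ln\frac{q-y}{p+y}\,dy.$$

The marginal entropies change by $\int_0^\varepsilon\big(h'(x_u+y)+h'(x_v+y)\big)\,dy$. Subtracting proves the lemma. ∎

## 3. The algorithm

Fix $0<\delta\le1/(100\sqrt L)$, to be chosen at the end of Section 6. Define the spending rate

$$\ell(x)=(|2x-1|+\delta)^{-1/2}.$$

Stage $t$ has two phases.

**Phase 1.** Choose $f\in\mathbb R_{\ge0}^{E_t}$ to maximize

$$\sum_v\sigma(x_v+\Delta_v),\qquad\text{where }\Delta_v=\sum_{e\in E_t:\,e\ni v}f_e.$$

The objective is concave and tends to $-\infty$ as $\|f\|\to\infty$, so a maximizer exists. The optimality conditions say that, for all $e=uv\in E_t$,

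$$x_u+\Delta_u+x_v+\Delta_v\ge1,\qquad\text{with equality if }f_e>0.\tag{2}$$

For $f_e>0$, put $D_e=\Delta_u+\Delta_v\in(0,1]$. This equals $-g_e$ at the start of the stage.

Perform $K$ rounds. In each round, go through the edges with $f_e>0$ and make a balanced push of size $f_e/K$ on each. The integer $K$ is chosen large enough for Lemma 4 below.

These pushes are possible. By (2), $g_e=0$ at the end of the phase, so just before a push of size $\varepsilon$ on $e$ we have $q_e\ge-g_e\ge2\varepsilon$.

**Phase 2.** Go through $E_t$ once. For each edge $e=uv$, designate an arbitrary endpoint $u$. Make the smallest balanced push on $e$, possibly of size zero, after which

$$g_e\ge\delta\min\{1,\ \ell(x_u)\,q_e\}.\tag{3}$$

Throughout this phase $g_e\ge0$ on $E_t$, by (2). If (3) fails, then $q_e>0$, and a push of size $q_e$ would make (3) strict. By continuity, the required push exists and has size less than $q_e$.

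This completes the algorithm. We record three properties.

- **(P1)** During a nonzero Phase 2 push, $0\le g_e\le\delta$ and $g_e\le\delta\ell(x_u)q_e$.
- **(P2)** In one execution of Phase 2, each load rises by at most $\delta$. Indeed, the last edge pushed at the vertex has $g_e\ge0$ at the start of the phase and $g_e\le\delta$ after its push.
- **(P3)** If $e$ receives a nonzero push in a stage, then $0\le g_e\le3\delta$ at the end of that stage. Indeed, $g_e\le\delta$ when Phase 2 begins, and (P2) applies to both endpoints.

For the analysis, call an edge with $f_e>0$ *tied* if $p_e\ge0.45$ at the end of its Phase 1, and *loose* otherwise. At that moment, the two endpoint loads of a tied edge are at least $0.45$ and sum to 1. Thus both lie in $[0.45,0.55]$.

Let $A\le\mathrm{OPT}$ be the expected size of the output, and define

$$\Pi=\sum_{e\in E\text{ loose}}f_eD_e.$$

## 4. Accounting for the reserve

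Set $c_0=1/32000$.

**Lemma 4.** For all sufficiently large $K$, Phase 1 of stage $t$ increases $R$ by at least

$$c_0\sum_{e\in E_t\text{ loose}}f_eD_e-\delta\sum_{e\in E_t}f_e.$$

*Proof.* Along the segment $x+\lambda\Delta$, $\lambda\in[0,1]$, an edge with $f_e>0$ satisfies

$$\sigma'(x_u+\lambda\Delta_u)+\sigma'(x_v+\lambda\Delta_v)=2(1-\lambda)D_e.$$

Integrating shows that $\sum_v\sigma(x_v)$ increases by exactly $\sum_ef_eD_e$.

We now bound the increase of TC. Consider an interior moment of a push on $e=uv$, and assume $x_u\le x_v$. Put

$$r=-g_e\in(0,1),\qquad\bar x=\frac{x_u+x_v}2=\frac{1-r}2,\qquad\psi(\xi)=\ln(1+r/\xi).$$

Since $1-x_v=x_u+r$, $1-x_u=x_v+r$ and $q_e=p_e+r$, we have

$$\Gamma_e=\psi(x_u)+\psi(x_v)-\psi(p_e).$$

Also $0<p_e\le x_u\le\bar x\le x_v$, and $-\psi'(\xi)=r/(\xi(\xi+r))\ge r$ on $(0,x_v]$. Therefore

$$\Gamma_e\le\psi(\bar x)-r(x_v-\bar x)-r(x_u-p_e)=\ln\frac{1+r}{1-r}-r(\bar x-p_e).\tag{4}$$

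The subtracted term is always nonnegative. If $e$ is loose, then $p_e<0.45$ throughout the phase, so this term is at least $r(1/20-r/2)^+$.

We integrate (4) over all pushes on $e$. In round $j$,

$$(1-j/K)D_e\le r\le(1-(j-1)/K)D_e.$$

*The logarithmic term.* In round 1, after mass $y$ has been pushed on $e$, we have $r\le1-2y$. So this round contributes at most $\int_0^{f_e/K}\ln(1/y)\,dy=o(1)$ as $K\to\infty$. By monotonicity and (1), the other rounds contribute at most

$$\frac{f_e}{D_e}\int_0^{D_e}\ln\frac{1+r}{1-r}\,dr\le\Lambda f_eD_e.$$

*The subtracted term.* For a loose edge, uniform continuity shows that its integral is at least

$$\frac{f_e}{D_e}\int_0^{D_e}r\Big(\frac1{20}-\frac r2\Big)^+dr-o(1)\ \ge\ \frac{f_e}{D_e}\int_0^{D_e/20}\frac r{40}\,dr-o(1)=c_0f_eD_e-o(1).$$

The $o(1)$ terms are bounded in terms of $f$ and $K$ alone, regardless of which edges turn out to be loose. By Lemma 3, TC increases by at most

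$$\Lambda\sum_ef_eD_e-c_0\sum_{e\text{ loose}}f_eD_e+o(1).$$

If $f\ne0$, the error is at most $\delta\sum_ef_e$ for large $K$. If $f=0$, nothing changes. ∎

**Lemma 5.** The final reserve satisfies $R\ge c_0\Pi-11\delta A$.

*Proof.* Consider a Phase 2 push. By (P1), $\Lambda\sum_v\sigma(x_v)$ falls at rate $2\Lambda g_e\le3\delta$. Moreover, $(1-x_u)(1-x_v)=x_ux_v-g_e\le x_ux_v$, so

$$\Gamma_e\le\ln(1+g_e/q_e)\le\delta\ell(x_u).$$

For $x\in[0,1]$ we have $\int_0^x\ell\le\int_0^x|2\xi-1|^{-1/2}d\xi\le4x$. Charge each push to its designated endpoint. By Lemma 3, all Phase 2 pushes together increase TC by at most $4\delta\sum_vx_v=8\delta A$, where $x_v$ is the final load.

The remaining losses, including the error in Lemma 4, are at most $3\delta$ per unit pushed. The total amount pushed is $A$. ∎

Next we use an auxiliary potential to bound the number of vertices with load in

$$J=[0.3,0.43]\cup[0.57,0.7].$$

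Let $N$ be the largest number of such vertices at the end of any stage.

**Lemma 6.** $N\lesssim\Pi+\delta A$.

*Proof.* Fix a $C^2$ function $w:[0,1]\to[0,\infty)$ with $w(x)=w(1-x)$ and $w(0)=0$, which vanishes on $[0.45,0.55]$ and is at least 1 on $J$. Let $\kappa=\max|w''|$. By symmetry,

$$w'(x_u)+w'(x_v)=w'(x_u)-w'(1-x_v)\le\kappa|x_u+x_v-1|.$$

The sum $W=\sum_vw(x_v)$ starts at zero. By (P1), Phase 2 increases it by at most $\kappa\delta$ per unit pushed. Phase 1 changes it by

$$\sum_{e=uv:\,f_e>0}f_e\left[\frac{w(x_u+\Delta_u)-w(x_u)}{\Delta_u}+\frac{w(x_v+\Delta_v)-w(x_v)}{\Delta_v}\right].$$

Each bracket equals $\int_0^1\big(w'(x_u+\lambda\Delta_u)+w'(x_v+\lambda\Delta_v)\big)d\lambda\le\kappa D_e$. For a tied edge the bracket is nonpositive, since $w$ vanishes at both new loads. Hence $W\le\kappa(\Pi+\delta A)$ after every stage. ∎

## 5. The reserve receives enough income

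Let $Q$ be the set of tied edges both of whose endpoints have final load less than $0.65$. Put $F=\sum_{e\in Q}f_e$.

The next lemma rests on a dichotomy. A load that crosses an interval in few steps contributes to $\Pi$, while one that takes many steps contributes to $N$.

**Lemma 7.** If $\min\{s,d^2,\mathrm{OPT}\}\le L$, then

$$\mathrm{OPT}\lesssim F+\sqrt L\,(\Pi+\delta A).$$

*Proof.* Partition the vertices with final load at least $1/2$ into three sets:

- $U_1$ contains those with final load at least $0.65$.
- $U_2$ contains those outside $U_1$ whose incident tied edges have total $f$-weight at most $0.02$.
- $U_3$ contains the rest.

At the end every edge has $g_e\ge0$, so these sets together cover all edges. The total $f$-weight of tied edges is at most $F+|U_1|$, which gives $|U_3|\le100(F+|U_1|)$. With $U=U_1\cup U_2$, we obtain

$$\mathrm{OPT}\le100F+101|U|.\tag{5}$$

Give each vertex of $U_1$ the window $[0.6,0.65)$, and each vertex of $U_2$ the window $[0.35,0.4)$. For $v\in U$, let $k_v$ count the stages in which its load strictly increases and ends inside its window.

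Consider these $k_v$ stages together with the first stage in which the load reaches or passes the right end of the window. Over these $k_v+1$ stages, the load rises by at least $0.05$. Call $v$ *fast* if $k_v+1\le\sqrt L$, and *slow* otherwise.

*Fast vertices.* In these stages, Phase 2 contributes at most $\delta\sqrt L\le0.01$ to the load, by (P2). Phase 1 pushes on tied edges contribute at most $0.02$. For $v\in U_2$ this holds by definition. For $v\in U_1$ they contribute nothing, because in each of these stages the load after Phase 1 is at least $0.6-\delta>0.55$.

So Phase 1 pushes on loose edges contribute at least $0.02$, within at most $\sqrt L$ stages. Let $y_{v,t}$ be the $f$-weight of loose edges at $v$ in stage $t$, and let $\Delta_{v,t}\ge y_{v,t}$ be that stage's value of $\Delta_v$. Then

$$\Pi=\sum_{v,t}y_{v,t}\Delta_{v,t}\ge\sum_{v,t}y_{v,t}^2.$$

By Cauchy–Schwarz, each fast vertex contributes at least $0.02^2/\sqrt L$. Hence there are at most $2500\sqrt L\,\Pi$ fast vertices.

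*Slow vertices.* If $d^2\le L$, there are none, since $k_v+1\le d$. In the other two cases we claim that

$$\sum_{v\in U}k_v\le28LN.\tag{6}$$

If $s\le L$, this holds because both windows lie in $J$, so the sum is at most $sN$.

Suppose instead that $\mathrm{OPT}\le L$. In each stage counted by $k_v$, some new edge at $v$ is pushed. By (P3) and $3\delta\le0.03$, both endpoints of that edge end the stage with load in $J$. Since the graph is simple, $\sum_vk_v$ is at most twice the number of vertex pairs that are simultaneously in $J$ at the end of some stage.

At most $2A/0.3\le7L$ vertices ever enter $J$. Loads are monotone, so each enters at most twice. When a pair is first simultaneously in $J$, one of its vertices has just entered. There are therefore at most $14LN$ such pairs, which proves (6).

A slow vertex has $k_v\ge1$, and so $k_v\ge(k_v+1)/2>\sqrt L/2$. By (6), there are at most $56\sqrt L\,N$ slow vertices. Lemma 6 and (5) finish the proof. ∎

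## 6. Unspent reserve certifies a gain

From now on, all quantities refer to the final state. Fix a maximum matching $M^*$ and define the gain

$$G=2A-\mathrm{OPT}=\sum_{e\in M^*}g_e+\sum_{v\notin V(M^*)}x_v.\tag{7}$$

Every term on the right is nonnegative.

**Lemma 8.** Every edge $e=uv$ satisfies

$$p_e\le8g_e/\delta\qquad\text{and}\qquad\Lambda\big(\sigma(x_u)+\sigma(x_v)\big)-I_e\lesssim g_e/\delta+\delta.$$

*Proof.* Put $\rho=g_e/\delta$. Both claims are immediate if $\rho\ge1$, so assume $\rho<1$. Let $u$ be the designated endpoint of $e$, and write

$$z=|2x_u-1|,\qquad\zeta=z+\delta\le2,\qquad\gamma=p_e+q_e.$$

Use primes for values just after $e$ was processed in Phase 2. Since $g'_e\le g_e<\delta$, condition (3) gives $q_e\le q'_e\le\rho/\ell(x'_u)$. Also $0\le x_u-x'_u\le g_e-g'_e<\delta$, so $1/\ell(x'_u)\le\sqrt{3\zeta}$. Consequently

$$\gamma=2q_e+g_e\le5\rho\sqrt\zeta\le8\rho.\tag{8}$$

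This proves the first claim.

For the second, abbreviate $\sigma_u=\sigma(x_u)$ and $h_u=h(x_u)$. Since $|\sigma(x_v)-\sigma_u|\le g_e<\delta$, it suffices to show

$$2\Lambda\sigma_u-I_e\lesssim\rho+\delta.$$

This is immediate if $\sigma_u\le160\rho$. So assume $\sigma_u>160\rho$, which implies $\gamma\le\sigma_u/20$.

By (1), $4\sigma_u=1-z^2$, and $\ln2-\frac12\ge\frac14\ln2$,

$$h_u\ge(1-z^2)\big(\ln2+(\ln2-\tfrac12)z^2\big)\ge2\Lambda\sigma_u(1+z^2/4).$$

Thus $2\Lambda\sigma_u\le(1-z^2/5)h_u$.

Given $\eta_v$, the value of $\eta_u$ is determined by whether $\eta_u=\eta_v$, an event of probability $\gamma$. Hence $I_e\ge h_u-h(\gamma)$, and

$$2\Lambda\sigma_u-I_e\le h(\gamma)-z^2h_u/5.\tag{9}$$

For every $m>0$ we have $h(\gamma)\le\gamma\ln(1/\gamma)+\gamma\le\gamma\ln(1/m)+m$. Taking $m=\zeta^2\sigma_u/20$ gives

$$h(\gamma)\le\gamma\ln\frac{20}{\zeta^2}+\gamma\ln\frac1{\sigma_u}+\frac{\zeta^2\sigma_u}{20}.$$

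We bound the three terms.

1. The first is $O(\rho)$ by (8), because $\sqrt\zeta\ln(20/\zeta^2)$ is bounded on $(0,2]$.
2. The second is $O(\rho)$ if $\sigma_u\ge1/8$. Otherwise $z^2>1/2$. Since $\sigma_u\ln(1/\sigma_u)\le h_u$ and $\gamma\le\sigma_u/20$, the term is then at most $h_u/20\le z^2h_u/10$.
3. The third is at most $z^2h_u/10+\delta$, since $\zeta^2\le2z^2+2\delta^2$ and $\sigma_u\le h_u$.

Substituting into (9) proves the claim. ∎

**Lemma 9.** $R+F/2000\lesssim G/\delta+\delta\,\mathrm{OPT}$.

*Proof.* Write $F=F_1+F_2$, where $F_1$ is the $f$-weight of $Q\cap M^*$ and $F_2$ is that of $Q\setminus M^*$. Every edge of $Q$ has $p_e\ge0.45$. So Lemma 8 and (7) give $F_1\le|Q\cap M^*|\lesssim G/\delta$.

Every $e=uv\in Q$ satisfies $p_e-x_ux_v\ge0.45-0.65^2=0.0275$. By Pinsker's inequality, $I_e\ge2(0.0275)^2>1/1000$.

The algorithm's output contains each edge $e$ with probability at least $f_e$. Hence $Q\setminus M^*$ contains a matching $M'$ with $|M'|\ge F_2$. The union $M^*\cup M'$ consists of vertex-disjoint paths and cycles, and each cycle has at least two edges of $M'$. Deleting one such edge from each cycle leaves a forest containing $M^*$ and at least $F_2/2$ edges of $M'$.

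For any forest, TC is at least the sum of $I_e$ over its edges (cf. [CL]). To see this, root each tree, apply the entropy chain rule with parents before children, and drop all conditioning except on the parent. Therefore

$$\mathrm{TC}\ge\sum_{e\in M^*}I_e+F_2/2000.$$

Using $\sigma(x)\le x$ for the vertices outside $M^*$, we get

$$R+\frac{F_2}{2000}\le\sum_{e=uv\in M^*}\Big[\Lambda\big(\sigma(x_u)+\sigma(x_v)\big)-I_e\Big]+\Lambda\sum_{v\notin V(M^*)}x_v.$$

By Lemma 8 and (7), the right side is $\lesssim G/\delta+\delta\,\mathrm{OPT}$. Adding the bound on $F_1$ finishes the proof. ∎

**Proof of Theorem 1.** Lemmas 5 and 9, together with $A\le\mathrm{OPT}$, give

$$\Pi+F\lesssim G/\delta+\delta\,\mathrm{OPT}.$$

By Lemma 7, there is an absolute constant $C\ge50$ such that, for every $0<\delta\le1/(100\sqrt L)$,

$$\mathrm{OPT}\le C\sqrt L\,\big(G/\delta+\delta\,\mathrm{OPT}\big).\tag{10}$$

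Choose $\delta=1/(2C\sqrt L)$. Then (10) gives $G\ge\mathrm{OPT}/(4C^2L)$, and hence

$$A\ge\Big(\frac12+\frac1{8C^2L}\Big)\mathrm{OPT}.\qquad∎$$

## 7. Hardness: proof of Theorem 2

As in [GKMSW], we fix a sequence of batches, hide only the stopping time, and use LP duality. Their instance with $T$ batches has degree $T$. We obtain degree $O(\sqrt T)$ by changing a vertex's partner in the benchmark matching less often as the vertex ages.

**The instance.** Let $a_0=0$ and

$$a_{k+1}=\min\Big\{T,\ a_k+1+\Big\lfloor\frac{a_k^2}{2T}\Big\rfloor\Big\},$$

stopping at the first index $m$ with $a_m=T$.

The vertices are $u_1,\dots,u_{2T}$ and $v_1,\dots,v_{2T}$. For $1\le t\le T$ and each $k<m$ with $a_k<t$, batch $t$ contains the two edges

$$u_{t-a_k}v_{t+a_{k+1}}\qquad\text{and}\qquad v_{t-a_k}u_{t+a_{k+1}}.$$

The index differences $a_k+a_{k+1}$ are positive and distinct. So the graph is simple and has maximum degree at most $2m$.

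After at most $\lceil\sqrt T\rceil$ steps, $a_k\ge\sqrt T$. Every later step, except possibly the last, has $a_{k+1}\ge a_k+a_k^2/(2T)$, and thus

$$\frac1{a_k}-\frac1{a_{k+1}}\ge\frac1{2T+a_k}\ge\frac1{3T}.$$

There are at most $3\sqrt T$ such steps. Hence $m\le4\sqrt T+2\le6\sqrt T$, and the degree is at most $12\sqrt T$.

**After batch $t$ there is a matching of size $2t$.** For each $i\le t$, choose $k$ with $a_k\le t-i<a_{k+1}$, and put $j(i)=i+a_k+a_{k+1}$. The edges $u_iv_{j(i)}$ and $v_iu_{j(i)}$ arrived in batch $i+a_k\le t$. Moreover,

$$t+a_k<j(i)\le t+a_{k+1}.$$

So the indices $j(i)$ are distinct and exceed $t$, and these $2t$ edges form a matching.

Let $X_t$ be the weight that a $c$-competitive fractional algorithm puts on batch $t$, in expectation if it is randomized. The adversary may leave all later batches empty, so

$$X_1+\dots+X_t\ge2ct\qquad(1\le t\le T).\tag{11}$$

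**The dual certificate.** Define

$$\phi(t)=\Big(\frac{(T+1-t)^+}{T}\Big)^2,\qquad\Phi=\sum_{t=1}^T\phi(t)\ge\frac T3.$$

The function $\phi$ is convex, and $-2/T\le\phi'\le0$ on $[1,\infty)$. Consider an edge of batch $t$, with endpoint indices $i=t-a_k\le T$ and $j=t+a_{k+1}$. Then

$$\phi(i)=\phi(t)-a_k\phi'(t)+\frac{a_k^2}{T^2},\qquad\phi(j)\ge\phi(t)+a_{k+1}\phi'(t).$$

Since $a_{k+1}-a_k\le1+a_k^2/(2T)$, adding these gives $\phi(i)+\phi(j)\ge2\phi(t)-2/T$.

Give $u_i$ and $v_i$ the price $\phi(i)/2+1/T$ if $i\le T$, and the price 0 otherwise. The endpoint prices of every edge in batch $t$ sum to at least $\phi(t)$, and all the prices sum to $\Phi+2$. Since loads are at most 1,

$$\sum_{t=1}^T\phi(t)X_t\le\Phi+2.$$

On the other hand, summation by parts and (11) give

$$\sum_{t=1}^T\phi(t)X_t=\sum_{t=1}^T\big(\phi(t)-\phi(t+1)\big)(X_1+\dots+X_t)\ge2c\,\Phi.$$

Hence $c\le1/2+1/\Phi\le1/2+3/T$. ∎

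## 8. An efficient fractional version

For fractional matching, no distribution is needed. In Phase 1, assign the weights $f_e$ directly. In Phase 2, raise the weight of each edge until $g_e\ge\delta(1-x_u)(1-x_v)$. Loads remain at most 1. Each batch requires one convex quadratic program and one quadratic equation per edge.

To analyze this algorithm, declare every edge with $f_e>0$ loose, so that $F=0$. We still have $0\le g_e\le\delta$ while $e$ is raised in Phase 2, so (P2) and (P3) hold. The proofs of Lemmas 6 and 7 then apply, with $A\le2\,\mathrm{OPT}$ in place of $A\le\mathrm{OPT}$, which changes only constants. The computations of $\sum_v\sigma(x_v)$ in Lemmas 4 and 5 give

$$\Pi\le\sum_v\sigma(x_v)+2\delta A.$$

At the end, every edge satisfies

$$\sigma(x_u)+\sigma(x_v)=2(1-x_u)(1-x_v)+g_e-g_e^2\le3g_e/\delta.$$

Thus $\sum_v\sigma(x_v)\le3G/\delta$ by (7). Inequality (10) follows, and with it the ratio $1/2+\Omega(1/L)$.

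It remains open to obtain the integral guarantee in polynomial time, and to determine the leading constants.
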